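\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\desc}{\operatorname{Desc}}
\newcommand{\Xreg}{X_{\mathrm{reg}}}

\title[Aperiodicity for Coxeter groups]{Strongly aperiodic subshifts of\\ finite type on Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated Coxeter group carries a strongly aperiodic subshift of finite type if and only if it has at most one end. The matching rules come from the automaton that recognizes the greedy normal form. The same classification follows for right-angled Artin groups and for every other group commensurable with a Coxeter group.
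\end{abstract}

\maketitle

\section{Introduction}

{\bf Background.}
Let $G$ be a finitely generated group. A \emph{subshift of finite type} (SFT) on $G$ is the set of all colorings of $G$, by finitely many colors, that obey a finite list of local rules. It is \emph{strongly aperiodic} if it is nonempty and none of its colorings is preserved by a nontrivial element of $G$. The first example, on $\Z^2$, is due to Berger \cite{Berger}. For finitely presented groups two obstructions are known. Cohen \cite{Cohen} showed that a group with two or more ends carries no such subshift, and Jeandel \cite{Jeandel} showed the same for a group with unsolvable word problem. A central open problem in the subject asks whether there is any other obstruction:
\begin{quote}
\emph{Does every one-ended, finitely presented group with solvable word problem carry a strongly aperiodic SFT?}
\end{quote}

The closest earlier result is the theorem of Cohen, Goodman-Strauss and Rieck \cite{CGR} that the answer is yes for word hyperbolic groups. The answer is also yes for polycyclic groups \cite{Jeandel2}, for products of three infinite groups \cite{Barbieri}, and for $F_n\times\Z$ and the other generalized Baumslag--Solitar groups \cite{ABH}. The self-simulation method of Barbieri, Sablik and Salo \cite{BSS} treats products of two nonamenable groups and certain right-angled Artin groups; see also \cite{BlotSalo}. To our knowledge these results leave the question open for Coxeter groups and for right-angled Artin groups in general. Examples are the finite-volume hyperbolic reflection groups with cusps of rank at least two, and the right-angled Artin groups defined by trees of diameter at least three. In this paper we settle the question for both classes.

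{\bf Finite Type Results.}
Let $(W,S)$ be a Coxeter system with $S$ finite. Brink and Howlett \cite{BH} proved that only finitely many reflecting hyperplanes are \emph{minimal}. These hyperplanes cut the Tits cone into a finite set $\cR$ of regions. Scott \cite{Scott} used the regions as the states of an automaton for the greedy normal form of $W$, and deduced that the characteristic series of this normal form is rational. (A related automaton for reduced words appears in \cite{BB}.) His key observation is that a generator which lengthens the elements of a region carries that whole region into a single region.

We use this transition rule as a matching rule on the Cayley graph. For $u\in W$, let $\rho_u:W\to\cR$ be the coloring that assigns to $x$ the region containing $x^{-1}u$. Our first result says that the transition rule recognizes exactly the limits of these colorings.

\begin{Theorem}\label{thm:A}
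For any Coxeter system $(W,S)$, the closure of $\{\rho_u\mid u\in W\}$ in $\cR^W$ is a subshift of finite type.
\end{Theorem}

This is an analogue of the coding of horofunctions on a hyperbolic group by a subshift of finite type \cite{CoPa}. Each coloring in the closure points the edges of the Cayley graph away from a chamber, or away from a limit of chambers, and so determines height functions on $W$.

{\bf Aperiodicity Results.}
By adding further colors to the subshift of Theorem~\ref{thm:A} we obtain our main theorem.

\begin{Theorem}\label{thm:B}
A finitely generated Coxeter group carries a strongly aperiodic subshift of finite type if and only if it has at most one end.
\end{Theorem}

The necessity of the condition is Cohen's theorem, and the word hyperbolic case is \cite{CGR}. What we prove here is the remaining case, that of a one-ended Coxeter group containing $\Z^2$. As a corollary, a nontrivial right-angled Artin group carries a strongly aperiodic SFT exactly when its defining graph is connected and has at least two vertices. The question for arbitrary finitely presented groups is not addressed.

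The proof has three steps. First, we give the hyperplanes several different systems of weights, so that every element of infinite order changes one of the resulting heights. Second, one-endedness makes the level sets of each height connected. Local rules can therefore attach one bit to each level, consistently over the whole group. Third, local rules on the cosets of a subgroup $\Z^2$ force these bits to have an irrational mean, so that they cannot be periodic.

The idea of attaching to horospheres a sequence of irrational mean is taken from \cite{CGR}. There the mean is controlled by the exponential growth of the group, and hyperbolicity ensures that every element of infinite order that preserves the coloring moves the horospheres. The first and third steps replace these two uses of negative curvature. The third step is elementary and does not involve Coxeter groups. It is an averaging argument in the spirit of the tilings of Kari \cite{Kari} and Labb\'e \cite{Labbe}, but it applies to an arbitrary Lipschitz height on the plane.

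{\bf Organization.}
Section~\ref{s:sft} fixes terminology for subshifts and states the results that we quote. Section~\ref{s:cox} recalls the regions and their transition rule, and Section~\ref{s:region} proves Theorem~\ref{thm:A}. Sections~\ref{s:height}, \ref{s:level} and \ref{s:plane} carry out the three steps above. We assemble them in Section~\ref{s:main} to prove Theorem~\ref{thm:B}. Section~\ref{s:app} gives the applications to other groups.

\section{Subshifts of finite type}\label{s:sft}

Let $G$ be a group and $\cA$ a finite set. A \emph{configuration} is a function $\omega:G\to\cA$, and $G$ acts on configurations by $(g\omega)(x)=\omega(g^{-1}x)$. A \emph{local rule} consists of a finite set $F\subset G$ and a set of allowed patterns in $\cA^F$. A configuration $\omega$ obeys the rule if the pattern $f\mapsto\omega(xf)$ is allowed for every $x\in G$. A \emph{subshift of finite type} is the set of configurations obeying finitely many given local rules. It is $G$-invariant and closed in the product topology.

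A \emph{period} of $\omega$ is an element $g$ with $g\omega=\omega$. An SFT is \emph{strongly aperiodic} if it is nonempty and no configuration in it has a nontrivial period. When $\cA$ is a product of several sets, we call the coordinates of a configuration its \emph{layers}.

\begin{example}\label{ex:coset}
Let $S$ be a finite generating set of $G$, let $G_0$ be a normal subgroup of finite index, and write $x\mapsto\bar x$ for the quotient map. The functions $\kappa:G\to G/G_0$ with $\kappa(xs)=\kappa(x)\bar s$ for all $x\in G$ and $s\in S$ form an SFT. Its configurations are the translates of the quotient map, and their periods are the elements of $G_0$. Taking $G_0=\{1\}$ shows that every finite group carries a strongly aperiodic SFT.
\end{example}

We quote the following results.

\begin{theorem}\label{thm:known}\hspace*{.1in}
\begin{enumerate}
\item A finitely generated group with at least two ends carries no strongly aperiodic SFT \cite{Cohen}.
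\item Every one-ended word hyperbolic group carries a strongly aperiodic SFT \cite{CGR}.
\item Among finitely generated groups, carrying a strongly aperiodic SFT is a commensurability invariant \cite{CarrollPenland}.
\item Among torsion-free finitely presented groups, it is a quasi-isometry invariant \cite{Cohen}.
\end{enumerate}
\end{theorem}

Parts (3) and (4) are needed only in Section~\ref{s:app}.

\section{Coxeter groups and the region automaton}\label{s:cox}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m(s,t)$ be the order of $st$. Our references for standard facts are \cite{BB,Davis}. We write $|w|$ for word length and $d(x,y)=|x^{-1}y|$ for distance in the Cayley graph, whose edges are the pairs $\{x,xs\}$. A subset $T\subset S$ is \emph{spherical} if the subgroup $W_T$ it generates is finite. The \emph{descent set}
\[\desc(w)=\{s\in S\mid |sw|<|w|\}\]
is always spherical.

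We write $p\leq q$ if $|q|=|p|+|p^{-1}q|$. This is the \emph{weak order}, and $s\leq w$ means that $s\in\desc(w)$. Two elements with a common upper bound have a least upper bound \cite[Section 3.2]{BB}.

We identify $w\in W$ with the chamber $wC$ of the Tits cone, where $C$ is the fundamental chamber. For $s\in S$ let $H_s$ be the hyperplane fixed by $s$. By a \emph{hyperplane} we mean a $W$-translate of some $H_s$. The edge $\{x,xs\}$ crosses the single hyperplane $xH_s$, and $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.

A hyperplane is \emph{minimal} if no other hyperplane separates it from $C$. Let $\cR$ be the set of regions cut out by the minimal hyperplanes. We regard each region as a subset of $W$, so that $\cR$ is a partition of $W$. The next proposition is all that we need to know about it. Part (1) rests on \cite{BH}, and both parts are in \cite[Section 6]{Scott}; part (2) is the case $\sigma=\{s\}$ of Lemma~6.4 there.

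\begin{proposition}\label{prop:regions}\hspace*{.1in}
\begin{enumerate}
\item The partition $\cR$ is finite, and all elements of a region $R$ have the same descent set, denoted $\desc(R)$.
\item If $R\in\cR$ and $s\in S\setminus\desc(R)$, then $sR$ is contained in a single region.
\end{enumerate}
\end{proposition}

\section{The region subshift}\label{s:region}

\begin{definition}
The \emph{region subshift} $\Xreg$ consists of all $\rho:W\to\cR$ such that, for every $x\in W$ and $s\in S$,
\begin{enumerate}
\item[(a)] $s$ belongs to exactly one of $\desc(\rho(x))$ and $\desc(\rho(xs))$, and
\item[(b)] if $s\notin\desc(\rho(x))$, then $s\rho(x)\subseteq\rho(xs)$.
\end{enumerate}
\end{definition}

These are local rules, so $\Xreg$ is an SFT. By Proposition~\ref{prop:regions} it contains every $\rho_u$.

Fix $\rho\in\Xreg$. We call the step from $x$ to $xs$ \emph{ascending} if $s\notin\desc(\rho(x))$, and \emph{descending} otherwise. By (a), each edge is ascending in exactly one direction. For $\rho=\rho_u$ the ascending steps are those that move away from $u$. We write $y\preceq x$ if there is a path from $y$ to $x$, possibly of length zero, all of whose steps are ascending.

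\begin{lemma}\label{lem:up}
Let $y\in W$, and let $u$ be any element with $y^{-1}u\in\rho(y)$.
\begin{enumerate}
\item If $y\preceq x$, then $\rho(x)=\rho_u(x)$ and $d(u,x)=d(u,y)+d(y,x)$.
\item If $y\preceq x$, then every geodesic from $y$ to $x$ is ascending.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho(z)=\rho_u(z)$, as is the case for $z=y$. Then the step from $z$ to $zs$ is ascending if and only if it moves away from $u$. When it does, (b) gives $sz^{-1}u\in\rho(zs)$, that is, $\rho(zs)=\rho_u(zs)$. By induction, a path starting at $y$ is ascending if and only if each of its steps moves away from $u$, and $\rho=\rho_u$ along such a path. This proves (1). The equation in (1) shows that each step of a geodesic from $y$ to $x$ moves away from $u$, which proves (2).
\end{proof}

Thus the color of a vertex determines the colors of all vertices above it. The next lemma shows that any finite set lies above one vertex.

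\begin{lemma}\label{lem:lower}
Every finite subset of $W$ has a lower bound with respect to $\preceq$.
\end{lemma}

\begin{proof}
We may enlarge the subset to a connected one and add its vertices one at a time. So it suffices to show that if $y\preceq x$ and $s\in S$, then there is a $y'\preceq y$ with $y'\preceq xs$. If $s\notin\desc(\rho(x))$ we take $y'=y$. Assume that $s\in\desc(\rho(x))$, and put $p=x^{-1}y$.

Choose $u$ with $y^{-1}u\in\rho(y)$. By Lemma~\ref{lem:up}(1), both $p\leq x^{-1}u$ and $s\leq x^{-1}u$. Hence $p$ and $s$ have a least upper bound $q$. Among the elements $p'$ with $p\leq p'\leq q$ and $xp'\preceq y$, choose one of maximal length, and put $y'=xp'$.

We claim that $p'=q$. Choose $u'$ with $y'^{-1}u'\in\rho(y')$. Since $y'\preceq x$, Lemma~\ref{lem:up}(1) gives $p'\leq x^{-1}u'$ and $s\leq x^{-1}u'$. Therefore $q\leq x^{-1}u'$. If $p'\neq q$, there is a $t\in S$ with $p'<p't\leq q$. Then $t$ is a descent of $p'^{-1}x^{-1}u'=y'^{-1}u'$, so $t\in\desc(\rho(y'))$ and $y't\preceq y'$. This contradicts the maximality of $p'$.

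So $y'=xq$. Since $s\leq q$, some geodesic from $y'$ to $x$ passes through $xs$. It is ascending by Lemma~\ref{lem:up}(2), and hence $y'\preceq xs$.
\end{proof}

We can now prove Theorem~\ref{thm:A}, in the following form.

\begin{theorem}\label{thm:local}
For every $\rho\in\Xreg$ and every finite set $F\subset W$, there is a $u\in W$ such that $\rho=\rho_u$ on $F$. In particular, $\Xreg$ is the closure of $\{\rho_u\mid u\in W\}$.
\end{theorem}

\begin{proof}
Let $y$ be a lower bound for $F$, choose $u$ with $y^{-1}u\in\rho(y)$, and apply Lemma~\ref{lem:up}(1).
\end{proof}

\begin{remark}
Let $w_T$ denote the longest element of a finite subgroup $W_T$. Starting at $x$, move to $xw_T$ with $T=\desc(\rho(x))$, and repeat. For $\rho=\rho_u$ the successive sets $T$ spell the left greedy normal form of $x^{-1}u$. A configuration in $\Xreg$ can therefore be viewed as a compatible choice of a finite or infinite greedy word at every vertex.
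\end{remark}

\begin{example}\label{ex:dihedral}
For the infinite dihedral group there are three regions: the identity, and the two sets of reduced words with a given first letter. The Cayley graph is a line. Besides the configurations $\rho_u$, the region subshift contains two more, in which all ascending steps point toward the same end of the line. These two have nontrivial periods.
\end{example}

\section{Height functions}\label{s:height}

Since $W$ is a finitely generated linear group, it has a torsion-free normal subgroup $W_0$ of finite index. We fix one for the rest of the paper. There are finitely many $W_0$-orbits of hyperplanes, which we denote by $\cO_1,\ldots,\cO_k$. Let $d_i(x,y)$ be the number of hyperplanes in $\cO_i$ separating $x$ from $y$, so that $d=d_1+\cdots+d_k$. The following construction is standard; see \cite{DrJ}.

\begin{lemma}\label{lem:tree}
For each $i$ there are a simplicial tree $T_i$ with a $W_0$-action, and an equivariant map from $W$ to the vertices of $T_i$, such that $d_i(x,y)$ is the distance between the images of $x$ and $y$.
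\end{lemma}

\begin{proof}
Let $r$ be a reflection and $g\in W_0$. If the hyperplanes of $r$ and $grg^{-1}$ meet in the interior of the Tits cone, then these two reflections generate a finite group. Their product $(rgr)g^{-1}$ lies in $W_0$, so it is trivial and the two hyperplanes coincide. Thus distinct hyperplanes in $\cO_i$ are disjoint in the interior of the Tits cone. We take $T_i$ to be the tree dual to this locally finite family.
\end{proof}

Fix $\rho\in\Xreg$. Given an edge path, count its steps across hyperplanes in $\cO_i$, with sign $+1$ for an ascending step and $-1$ for a descending one. If $\rho=\rho_u$ along a path from $x$ to $y$, this count equals $d_i(u,y)-d_i(u,x)$. By Theorem~\ref{thm:local} a single $u$ serves for any two given paths, so the count depends only on the endpoints.

\begin{definition}
The \emph{height} $h_i(x)$ is this count for a path from $1$ to $x$. For a \emph{weight} $\lambda$ in the finite set $\Lambda=\{1,2,3\}^k$, we put
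\[h_\lambda=\lambda_1h_1+\cdots+\lambda_kh_k.\]
\end{definition}

Every ascending step increases $h_\lambda$ by $1$, $2$ or $3$.

\begin{lemma}\label{lem:slope}
Let $g$ be a nontrivial element of $W_0$. For each $i$ the limit
\[\tau_i(g)=\lim_{n\to+\infty}h_i(g^n)/n\]
exists, and it is nonzero for at least one $i$.
\end{lemma}

\begin{proof}
If $g$ has bounded orbits in $T_i$, then $|h_i(g^n)|\leq d_i(1,g^n)$ is bounded and $\tau_i(g)=0$. This cannot happen for every $i$, because $g$ has infinite order and $d=d_1+\cdots+d_k$.

Suppose that $g$ has unbounded orbits in $T_i$. Then it translates an axis through some distance $\ell>0$. Parametrize the axis by arc length so that the image of $g^n$ projects to the point $n\ell$, and let $\delta$ be the common distance from these images to the axis. For each $N$ choose $u_N$ such that $\rho=\rho_{u_N}$ along a path through $1,g,\ldots,g^N$. Let $t_N$ be the projection to the axis of the image of $u_N$. Then
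\[\Bigl|\,h_i(g^n)-\bigl(|n\ell-t_N|-|t_N|\bigr)\Bigr|\leq2\delta\qquad(0\leq n\leq N).\]
Pass to a subsequence along which $t_N$ converges in $[-\infty,+\infty]$. If the limit is $+\infty$, we get $\tau_i(g)=-\ell$. Otherwise we get $\tau_i(g)=\ell$.
\end{proof}

Write $\tau_\lambda(g)=\sum_i\lambda_i\tau_i(g)=\lim h_\lambda(g^n)/n$.

\begin{proposition}\label{prop:weight}
Let $\rho\in\Xreg$, and let $g$ and $a$ be nontrivial elements of $W_0$. Then there is a $\lambda\in\Lambda$ with $\tau_\lambda(g)\neq0$ and $\tau_\lambda(a)\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:slope}, the product $\tau_\lambda(g)\tau_\lambda(a)$ is a nonzero polynomial of degree two in $\lambda_1,\ldots,\lambda_k$. Such a polynomial cannot vanish on all of $\{1,2,3\}^k$.
\end{proof}

\begin{example}
A single height would not be enough. Let $W$ be the product of two infinite dihedral groups, so that the Cayley graph is the square grid, and let $W_0$ be the group of translations. There is a configuration in $\Xreg$ whose ascending steps all point right or up. The translation by $(2,-2)$ is a period of this configuration, and it preserves the unweighted height $i+j$. It does not preserve the height $i+2j$ obtained by giving weight $2$ to the horizontal hyperplanes.
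\end{example}

\section{Connectivity of level sets}\label{s:level}

This is the only section in which we use the hypothesis that $W$ has one end. It enters through the following well-known fact.

\begin{lemma}\label{lem:oneend}
Suppose that $W$ is one-ended and $T\subset S$ is spherical. Then any two elements of $S\setminus T$ are joined by a sequence $s_0,\ldots,s_r$ in $S\setminus T$ with $m(s_{j-1},s_j)<\infty$ for all $j$.
\end{lemma}

\begin{proof}
Otherwise $S\setminus T$ is a disjoint union of nonempty sets $S_1$ and $S_2$ with $m(s,t)=\infty$ for all $s\in S_1$ and $t\in S_2$. Then $W$ is the amalgam of $W_{S_1\cup T}$ and $W_{S_2\cup T}$ over the finite group $W_T$. This splitting is nontrivial, so $W$ has more than one end.
\end{proof}

Let $M$ be three times the largest finite value of $m(s,t)$; thus $M\geq3$. The proof of the next proposition is a path-pushing argument of the kind used by Mihalik \cite{Mihalik} and by Bestvina and Brady \cite{BeBr}.

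\begin{proposition}\label{prop:slab}
Suppose that $W$ is one-ended. Let $\rho\in\Xreg$, $\lambda\in\Lambda$ and $n\in\Z$. Then any two elements of
\[\Sigma_n=\{x\in W\mid |h_\lambda(x)-n|\leq M\}\]
are joined by an edge path in $\Sigma_n$.
\end{proposition}

\begin{proof}
Write $h=h_\lambda$. If $s\neq t$ and $m(s,t)<\infty$, a coset $xW_{\{s,t\}}$ spans a polygon with $2m(s,t)$ sides. On this polygon $\rho$ agrees with some $\rho_u$. Hence the polygon consists of two ascending paths of length $m(s,t)$, running from the vertex nearest to $u$ to the opposite vertex. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $s,t\notin\desc(\rho(x))$, all other vertices of the polygon have height in $(h(x),h(x)+M]$.
\item[(ii)] If $s,t\in\desc(\rho(x))$, all other vertices of the polygon have height in $[h(x)-M,h(x))$.
\end{enumerate}

Take any edge path with both endpoints in $\Sigma_n$. Suppose that its minimum height is less than $n-M$, and consider a visit to a vertex $x$ of that height. The preceding and following vertices $xs$ and $xt$ are higher than $x$, so $s$ and $t$ lie outside the spherical set $T=\desc(\rho(x))$. If $s=t$, we delete the backtrack. Otherwise we join $s$ to $t$ by a sequence $s_0,\ldots,s_r$ of distinct generators as in Lemma~\ref{lem:oneend}. We then travel from each $xs_{j-1}$ to $xs_j$ around the polygon $xW_{\{s_{j-1},s_j\}}$, avoiding $x$. By (i), this replaces the visit to $x$ by visits to strictly higher vertices. After finitely many such replacements, every vertex of the path has height at least $n-M$.

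Now suppose that the maximum height exceeds $n+M$, and consider a visit to a vertex $x$ of that height, between $xs$ and $xt$. Then $s$ and $t$ lie in the spherical set $\desc(\rho(x))$, so $m(s,t)<\infty$. We delete the backtrack if $s=t$, and otherwise go around the polygon $xW_{\{s,t\}}$ avoiding $x$. By (ii), the new vertices are strictly lower than $x$ and have height greater than $n$. After finitely many such replacements the path lies in $\Sigma_n$.
\end{proof}

\section{Forcing an irrational slope in the plane}\label{s:plane}

Let $\theta=(\sqrt5-1)/2$, the root of $\theta^2+\theta=1$ in $[0,1]$. In this section we show how local rules on $\Z^2$ can force one integer-valued function to grow $\theta$ times as fast as another.

For a function $f$ on $\Z^2$, put
\[\partial_1f(i,j)=f(i+1,j)-f(i,j),\qquad\partial_2f(i,j)=f(i,j+1)-f(i,j).\]

\begin{definition}
A function $\phi:\Z^2\to\Z$ is \emph{$K$-balanced} if $\phi=\partial_1F_1+\partial_2F_2$ for some integer-valued functions $F_1,F_2$ bounded in absolute value by $K$.
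\end{definition}

For such a function, telescoping gives
\begin{equation}\label{eq:rect}
\Bigl|\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}\phi(i,j)\Bigr|\leq2K(m+n).
\end{equation}
The following form of flow rounding lets us verify the definition with real-valued functions.

\begin{lemma}\label{lem:round}
Suppose that $\phi=\partial_1F_1+\partial_2F_2$ is integer-valued, where $F_1$ and $F_2$ are real-valued and bounded in absolute value by $K$. Then $\phi$ is $(K+1)$-balanced.
\end{lemma}

\begin{proof}
Summing along rows gives an integer-valued $P$ with $\partial_1P=\phi$. Since $\partial_1(F_1-P)=-\partial_2F_2$, there is a real-valued $\psi$ with $\partial_2\psi=F_1-P$ and $\partial_1\psi=-F_2$. The functions
\[F_1'=P+\partial_2\lfloor\psi\rfloor,\qquad F_2'=-\partial_1\lfloor\psi\rfloor\]
are integer-valued and satisfy $\partial_1F_1'+\partial_2F_2'=\phi$. They differ from $F_1$ and $F_2$ by less than $1$.
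\end{proof}

\begin{definition}\label{def:cert}
Let $L\geq1$ be an integer, and let $h,H:\Z^2\to\Z$ be functions whose differences $\partial_1h$, $\partial_2h$, $\partial_1H$, $\partial_2H$ are bounded in absolute value by $L$. The pair $(h,H)$ is \emph{certified} if there are $\alpha,\beta:\Z^2\to\{0,1\}$ with $\partial_2\alpha=\partial_1\beta=0$ such that the three functions
\begin{equation}\label{eq:three}
\alpha-\beta,\qquad\alpha\beta+\alpha-1,\qquad\partial_1H-\beta\,\partial_1h
\end{equation}
are $(L+2)$-balanced.
\end{definition}

The first two functions in (\ref{eq:three}) force $\beta$ to have mean $\theta$, and the third transfers this number to the pair $(h,H)$.

\begin{theorem}\label{thm:plane}
Let $h$ and $H$ be as in Definition~\ref{def:cert}.
\begin{enumerate}
\item If $H=\lfloor\theta h\rfloor$, then $(h,H)$ is certified.
\item If $(h,H)$ is certified, and if $h(m,0)/m\to\tau$ and $H(m,0)/m\to\tau'$ as $m\to+\infty$, then $\tau'=\theta\tau$.
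\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f_1(i,j)$, $f_2(i,j)$ and $f_3(i,j)$ be the fractional parts of $i\theta$, $j\theta$ and $(j+1)\theta$, respectively. Put
\[\alpha=\theta-\partial_1f_1,\qquad\beta=\theta-\partial_2f_2.\]
Then $\alpha(i,j)=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor$ lies in $\{0,1\}$ and does not depend on $j$. Similarly, $\beta$ takes values in $\{0,1\}$ and does not depend on $i$. Using $\theta^2+\theta=1$, we have
\begin{align*}
\alpha-\beta&=\partial_1(-f_1)+\partial_2f_2,\\
\alpha\beta+\alpha-1&=(\alpha-\theta)(\beta+1)+\theta(\beta-\theta)\\
&=\partial_1\bigl(-(\beta+1)f_1\bigr)+\partial_2(-\theta f_2).
\end{align*}
For the third function we use the product rule
\[\partial_2(f_2\,\partial_1h)=(\partial_2f_2)(\partial_1h)+f_3\,\partial_2\partial_1h.\]
Since $f_3$ does not depend on $i$, the last term equals $\partial_1(f_3\,\partial_2h)$. Therefore
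\begin{align*}
\partial_1H-\beta\,\partial_1h&=\partial_1(H-\theta h)+(\partial_2f_2)(\partial_1h)\\
&=\partial_1(H-\theta h-f_3\,\partial_2h)+\partial_2(f_2\,\partial_1h).
\end{align*}
In each of these three decompositions, the two functions being differenced are bounded in absolute value by $L+1$. Lemma~\ref{lem:round} finishes the proof.

(2) Put $K=L+2$, and let $A_n$ and $B_n$ be the averages of $\alpha$ and $\beta$ over the square $\{0,\ldots,n-1\}^2$. Because $\alpha$ depends only on $i$ and $\beta$ only on $j$, the average of $\alpha\beta$ is $A_nB_n$. So (\ref{eq:rect}) gives
\[|A_n-B_n|\leq4K/n,\qquad|A_nB_n+A_n-1|\leq4K/n.\]
Every limit point of $(B_n)$ is thus a root of $x^2+x=1$ in $[0,1]$, and hence $B_n\to\theta$.

Next apply (\ref{eq:rect}) to the third function in (\ref{eq:three}). Its sum over the rectangle is
\[\sum_{j=0}^{n-1}\Bigl(H(m,j)-H(0,j)-\beta(0,j)\bigl(h(m,j)-h(0,j)\bigr)\Bigr).\]
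As $\partial_2h$ and $\partial_2H$ are bounded, $h(m,j)/m\to\tau$ and $H(m,j)/m\to\tau'$ for each fixed $j$. Dividing by $mn$ and letting $m\to+\infty$ gives $|\tau'-B_n\tau|\leq2K/n$. Now let $n\to+\infty$.
\end{proof}

\section{Aperiodicity for Coxeter groups}\label{s:main}

Assume now that $W$ is one-ended and contains a subgroup isomorphic to $\Z^2$. Passing to powers, we choose generators $a,b$ of such a subgroup inside $W_0$. Fix words in $S$ representing $a$ and $b$, and put $L=3\max(|a|,|b|)$.

We define an SFT $X$ on $W$ by describing its layers and their rules. The first two layers are as follows.

\begin{enumerate}
\item[(X1)] A function $\kappa:W\to W/W_0$ with $\kappa(xs)=\kappa(x)\bar s$ for all $x$ and $s$, as in Example~\ref{ex:coset}.
\item[(X2)] A configuration $\rho\in\Xreg$.
\end{enumerate}

We call a configuration \emph{normalized} if $\kappa(x)=\bar x$ for all $x$. Every configuration has a normalized translate.

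Given $x\in W$ and $s\in S$, choose $y$ in the coset $\kappa(x)$ and let $\cO_i$ be the orbit containing $yH_s$. This orbit does not depend on $y$. For $\lambda\in\Lambda$, put $e_\lambda(x,s)=\lambda_i$ if the step from $x$ to $xs$ is ascending, and $e_\lambda(x,s)=-\lambda_i$ otherwise. This number depends only on $s$ and the colors at $x$. In a normalized configuration,
\begin{equation}\label{eq:e}
e_\lambda(x,s)=h_\lambda(xs)-h_\lambda(x).
\end{equation}

\begin{enumerate}
\item[(X3)] For each $\lambda\in\Lambda$, a layer assigning to every $x$ a string of bits $\sigma_\lambda(x,j)$, $-M\leq j\leq M$. The rule is that
\[\sigma_\lambda(xs,j)=\sigma_\lambda\bigl(x,j+e_\lambda(x,s)\bigr)\]
whenever both sides are defined.
\end{enumerate}

\begin{lemma}\label{lem:Delta}
Consider a normalized configuration obeying \textup{(X1)--(X3)}, and let $\lambda\in\Lambda$. Let $I_\lambda$ be the interval of integers within $M$ of some value of $h_\lambda$. There is a unique function $\Delta_\lambda:I_\lambda\to\{0,1\}$ such that
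\[\sigma_\lambda(x,j)=\Delta_\lambda\bigl(h_\lambda(x)+j\bigr)\qquad(x\in W,\ |j|\leq M).\]
\end{lemma}

\begin{proof}
The set $I_\lambda$ is an interval because adjacent vertices differ in height by at most $3\leq M$. For $n\in I_\lambda$, the bit $\sigma_\lambda(x,n-h_\lambda(x))$ is defined exactly when $x\in\Sigma_n$. By (\ref{eq:e}) and (X3), it is the same at adjacent vertices of $\Sigma_n$. By Proposition~\ref{prop:slab} it is constant on $\Sigma_n$, and we call its value $\Delta_\lambda(n)$.
\end{proof}

In the situation of the lemma, let $\Gamma_\lambda$ be the function with $\Gamma_\lambda(0)=0$ and $\Gamma_\lambda(n+1)-\Gamma_\lambda(n)=\Delta_\lambda(n)$ for $n\in I_\lambda$. We obtain a second height
\[H_\lambda(x)=\Gamma_\lambda\bigl(h_\lambda(x)\bigr).\]
Its increments can also be read from the colors. Indeed, with $e=e_\lambda(x,s)$,
\begin{equation}\label{eq:E}
H_\lambda(xs)-H_\lambda(x)=
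\begin{cases}
\ \ \sum_{j=0}^{e-1}\sigma_\lambda(x,j)&\text{if $e>0$,}\\[2pt]
-\sum_{j=e}^{-1}\sigma_\lambda(x,j)&\text{if $e<0$.}
\end{cases}
\end{equation}

For a function $f$ on $W$, write $\partial_1f(x)=f(xa)-f(x)$ and $\partial_2f(x)=f(xb)-f(x)$. On a coset $x\langle a,b\rangle$, with coordinates $(i,j)\mapsto xa^ib^j$, these are the operators of Section~\ref{s:plane}. The four differences of $h_\lambda$ and $H_\lambda$ are bounded in absolute value by $L$.

Summing (\ref{eq:e}) and (\ref{eq:E}) along our word for $a$ expresses $\partial_1h_\lambda(x)$ and $\partial_1H_\lambda(x)$ in terms of the colors in a fixed neighborhood of $x$. We use these expressions to define the two quantities in any configuration, normalized or not. The last rule is then local.

\begin{enumerate}
\item[(X4)] For each $\lambda\in\Lambda$, two layers $\alpha_\lambda,\beta_\lambda$ with values in $\{0,1\}$, and six layers $F^{r}_{\lambda,1},F^{r}_{\lambda,2}$ ($r=1,2,3$) with integer values in $[-L-2,L+2]$. The rules are that $\partial_2\alpha_\lambda=\partial_1\beta_\lambda=0$, and that $\partial_1F^r_{\lambda,1}+\partial_2F^r_{\lambda,2}$ equals
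\[\alpha_\lambda-\beta_\lambda,\qquad\alpha_\lambda\beta_\lambda+\alpha_\lambda-1,\qquad\partial_1H_\lambda-\beta_\lambda\,\partial_1h_\lambda\]
for $r=1,2,3$, respectively.
\end{enumerate}

Thus a normalized configuration obeying (X1)--(X3) can be completed to one obeying (X4) exactly when each pair $(h_\lambda,H_\lambda)$ is certified on every coset $x\langle a,b\rangle$. Let $X$ be the SFT defined by (X1)--(X4).

\begin{theorem}\label{thm:main}
If $W$ is one-ended and contains $\Z^2$, then $X$ is strongly aperiodic.
\end{theorem}

\begin{proof}
We first show that $X$ is nonempty. Take $\kappa(x)=\bar x$ and $\rho=\rho_1$, and for each $\lambda$ put
\[\sigma_\lambda(x,j)=\lfloor(h_\lambda(x)+j+1)\theta\rfloor-\lfloor(h_\lambda(x)+j)\theta\rfloor.\]
Then (X1)--(X3) hold, and $H_\lambda=\lfloor\theta h_\lambda\rfloor$. By Theorem~\ref{thm:plane}(1), we can fill in the layers (X4) on each coset of $\langle a,b\rangle$.

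Now suppose that some configuration in $X$ has a nontrivial period. After translating, we have a normalized configuration with a period $g\neq1$. By Example~\ref{ex:coset}, $g\in W_0$. By Proposition~\ref{prop:weight}, there is a $\lambda\in\Lambda$ such that
\[\tau_\lambda(g)\neq0\qquad\text{and}\qquad\tau_\lambda(a)\neq0.\]

The colors at $x$ and $gx$ agree, so (\ref{eq:e}) shows that $h_\lambda(gx)-h_\lambda(x)$ is an integer $c$ independent of $x$. Then $h_\lambda(g^n)=nc$ for all $n\in\Z$. Hence $c=\tau_\lambda(g)\neq0$, and $I_\lambda=\Z$. Since $\sigma_\lambda(gx,j)=\sigma_\lambda(x,j)$, Lemma~\ref{lem:Delta} gives
\[\Delta_\lambda(n+c)=\Delta_\lambda(n)\qquad\text{for all $n\in\Z$.}\]
The periodic sequence $\Delta_\lambda$ has a rational mean $r$, and $\Gamma_\lambda(n)-rn$ is bounded. So $H_\lambda-rh_\lambda$ is bounded on all of $W$. In particular, as $m\to+\infty$,
\[h_\lambda(a^m)/m\to\tau_\lambda(a),\qquad H_\lambda(a^m)/m\to r\,\tau_\lambda(a).\]
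By (X4), the pair $(h_\lambda,H_\lambda)$ is certified on $\langle a,b\rangle$. Theorem~\ref{thm:plane}(2) therefore gives $r\,\tau_\lambda(a)=\theta\,\tau_\lambda(a)$. Since $\tau_\lambda(a)\neq0$, we get $r=\theta$, which is impossible because $\theta$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $W$ has at least two ends, apply Theorem~\ref{thm:known}(1). If $W$ is finite, apply Example~\ref{ex:coset}. Suppose that $W$ is one-ended. By Moussong's theorem (\cite{Moussong}; see also \cite[Section 12.6]{Davis}), either $W$ is word hyperbolic or it contains $\Z^2$. Theorem~\ref{thm:known}(2) covers the first case and Theorem~\ref{thm:main} covers the second.
\end{proof}

\begin{remark}
The period $g$ need not be related in any way to the subgroup $\langle a,b\rangle$. The connected level sets carry the periodicity of the bits from the orbit of $g$ to the orbit of $a$. This is what fails in a group such as the free product of $\Z/2$ with a Euclidean triangle group, which contains $\Z^2$ but has infinitely many ends.
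\end{remark}

\section{Applications to other groups}\label{s:app}

{\bf Commensurable groups.}
The number of ends is a commensurability invariant. So Theorem~\ref{thm:B} and Theorem~\ref{thm:known}(3) give the following.

\begin{corollary}\label{cor:comm}
A group commensurable with a finitely generated Coxeter group carries a strongly aperiodic SFT if and only if it has at most one end.
\end{corollary}

Davis and Januszkiewicz \cite{DJ} showed that every finitely generated right-angled Artin group has finite index in a right-angled Coxeter group. The Artin group is one-ended exactly when its defining graph is connected and is not a single vertex.

\begin{corollary}
The right-angled Artin group of a finite nonempty graph carries a strongly aperiodic SFT if and only if the graph is connected and has at least two vertices.
\end{corollary}

Soergel \cite{Soergel} extended the theorem of Davis and Januszkiewicz to Dyer groups, a class that includes all graph products of cyclic groups over finite graphs. Corollary~\ref{cor:comm} therefore applies to these as well.

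\begin{example}
Let $n\geq3$, and let $W$ be generated by the reflections in the faces of a finite-volume Coxeter polytope in hyperbolic $n$-space. Then $W$ is one-ended. If the polytope has an ideal vertex, then $W$ contains $\Z^{n-1}$ and Theorem~\ref{thm:main} applies. The regular ideal tetrahedron is such a polytope, and its reflection group is commensurable with the figure-eight knot group. Hence that knot group carries a strongly aperiodic SFT.
\end{example}

{\bf Quasi-isometric groups.}
If $W$ is one-ended, the subgroup $W_0$ is torsion-free and finitely presented, and it carries a strongly aperiodic SFT by Corollary~\ref{cor:comm}. Theorem~\ref{thm:known}(4) now gives our last result.

\begin{corollary}
Every torsion-free group quasi-isometric to a one-ended finitely generated Coxeter group carries a strongly aperiodic SFT.
\end{corollary}

Here the group is understood to be finitely generated. It is then finitely presented, since this property is a quasi-isometry invariant.

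\end{document}
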